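\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\lvert D\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title[The Muskat equation in $H^{3/2}$]{A short proof of the endpoint Sobolev theorem for the Muskat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard and Nguyen proved that the two-dimensional Muskat equation has a unique
local solution for every initial interface in the critical space $H^{3/2}(\R)$,
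and that this solution is global for small data. We give a short and
self-contained proof of their theorem. Once the dissipation is written in terms of
$\arcsinh(\partial_xf)$, all the error terms in the energy estimate are controlled by a single
function, which is estimated by Hardy's inequality. Uniqueness follows from a
one-sided Lipschitz bound in $L^2$. The proof uses no weighted fractional Laplacians
and no commutator estimates, and it gives an explicit lifespan.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem for the Muskat equation in the Sobolev space
$H^{3/2}(\R)$. This space is critical for the scaling
$f\mapsto \ell^{-1}f(\ell t,\ell x)$, and two difficulties appear at this level of regularity.
The slope of the interface may be unbounded, so that the equation is a
\textbf{degenerate parabolic equation}. Moreover, for \textbf{large data} one has to look for a
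lifespan which depends on the profile of the data. Indeed, a lifespan depending only
on the critical norm would be infinite by scaling, whereas some graphs turn over in finite
time~\cite{CCFGL}.

Alazard and Nguyen~\cite{AN} overcame both difficulties. They found a null-type structure
which compensates for the degeneracy, and they propagated a norm which is slightly stronger than the
critical one and adapted to the data. Their proof is long, mainly because
these two devices must be made compatible. Our purpose is to show that the second one is not
needed, and that the first one comes down to a few pointwise inequalities.

\subsection{Main result}
Consider two fluids of equal viscosity in a two-dimensional porous medium, separated by the graph
$y=f(t,x)$, with the denser fluid below. After normalizing the physical constants, the
equation derived by C\'ordoba and Gancedo~\cite{CG} for the interface is
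\begin{equation}\label{muskat}
\partial_tf=\N(f):=\frac1\pi\pv\int_\R\frac{\partial_x\Delta_\alpha f}{1+(\Delta_\alpha f)^2}\dd\alpha,
\qquad \Delta_\alpha f(x)=\frac{f(x)-f(x-\alpha)}{\alpha}.
\end{equation}
For $f\in H^{3/2}(\R)$, define the energy and the dissipation by
\[
A(f)=\nm{f}_{\dot H^{3/2}}^2=\frac1{2\pi}\int_\R|\xi|^3|\hat f(\xi)|^2\dd\xi,
\qquad
B(f)=\int_\R\frac{(\partial_{xx}f)^2}{1+(\partial_xf)^2}\dd x,
\]
with $B(f)=+\infty$ if $\partial_{xx}f$ is not a locally integrable function. Set
\[
X^{3/2}(T)=\Big\{f\in C^0\big([0,T];H^{3/2}(\R)\big)\,;\ \int_0^TB(f(t))\dd t<+\infty\Big\},
\]
where $[0,T]$ stands for $[0,+\infty)$ if $T=+\infty$. We will see that $\N$ is continuous from
$H^{3/2}(\R)$ to $L^2(\R)$, so that \eqref{muskat} makes sense for such functions.

\begin{theorem}[Alazard--Nguyen~\cite{AN}]\label{T:main}
Let $f_0\in H^{3/2}(\R)$.

$i)$ For some $T>0$, equation~\eqref{muskat} has exactly one solution $f\in X^{3/2}(T)$
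with $f(0)=f_0$.

$ii)$ If $\nm{f_0}_{\dot H^{3/2}}\le\eps_0$, where $\eps_0>0$ is an absolute constant, then the
same holds with $T=+\infty$.
\end{theorem}

We deduce both statements from a quantitative result. Given a length $\lambda>0$, we measure
the energy carried by the scales below $\lambda$ with
\begin{equation}\label{Alambda}
A_\lambda(f)=\frac1{2\pi}\int_\R\min\{1,\lambda|\xi|\}\,|\xi|^3|\hat f(\xi)|^2\dd\xi .
\end{equation}
This quantity tends to $0$ as $\lambda\to0$, and increases to $A_\infty(f):=A(f)$ as
$\lambda\to+\infty$.

\begin{theorem}\label{T:quant}
There are absolute constants $\eta,c,C>0$ with the following properties.

$i)$ Let $f_0\in H^{3/2}(\R)$ and $\lambda\in(0,+\infty)$ satisfy $A_\lambda(f_0)\le\eta$, and set
\begin{equation}\label{lifespan}
T_\lambda=c\,\lambda\,\big(1+\lambda^{-3}\nm{f_0}_{L^2}^2\big)^{-5}.
\end{equation}
Then \eqref{muskat} has a solution $f\in X^{3/2}(T_\lambda)$ with $f(0)=f_0$, and for $0\le t\le T_\lambda$,
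\begin{equation}\label{bounds}
\nm{f(t)}_{L^2}\le\nm{f_0}_{L^2},\qquad A_\lambda(f(t))+\int_0^tB(f(s))\dd s\le2\eta .
\end{equation}

$ii)$ Any two solutions $f_1,f_2\in X^{3/2}(T)$ satisfy, for $t\in[0,T]$,
\[
\nm{(f_1-f_2)(t)}_{L^2}\le\nm{(f_1-f_2)(0)}_{L^2}\exp\Big(C\int_0^tQ(f_1(s),f_2(s))\dd s\Big),
\]
where
\begin{equation}\label{Q}
Q(f_1,f_2)=\big(1+A(f_1)\big)B(f_1)+\big(1+A(f_2)\big)B(f_2).
\end{equation}
\end{theorem}

\subsection{Comparison with previous works}
For the subcritical theory we refer to \cite{CG,CGSV,Matioc,AL,NP}. C\'ordoba and
Lazar~\cite{CL} proved the first energy estimate in $\dot H^{3/2}$, with the dissipation $B$,
and closed it with the help of a bound on the slope. Alazard and Nguyen then treated data with a fractional
logarithm of extra regularity~\cite{AN1}, data in $H^{3/2}\cap W^{1,\infty}$~\cite{AN2}, and
finally all of $H^{3/2}$~\cite{AN}. Later critical results cover $C^1$ data~\cite{CNX}, small data in
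$\dot B^1_{\infty,1}$~\cite{HQN}, certain data with large slope~\cite{CCHNX}, and large data in
$B^{1+1/p}_{p,1}$~\cite{AMW}. In these four results the slope is bounded, so they do not
contain Theorem~\ref{T:main}. We know of no earlier proof of this theorem other than the one in~\cite{AN}.

We use no result from these papers, but we borrow several ideas. From~\cite{AN} we take the
principle that the errors should be estimated by $B$ rather than by the $\dot H^2$-norm, the use of
\eqref{ratio} to move the weight from one point to another, and the splitting of the integrals at
$|\alpha|=\lambda$. The quantity \eqref{Alambda} and Lemma~\ref{L:osc} are also variants of
those found there. The first part of Proposition~\ref{P:N} is due to Alazard and Lazar~\cite{AL}, and the
decay of the $L^2$-norm to Constantin, C\'ordoba, Gancedo and Strain~\cite{CCGS}. Writing the
equation for the slope in transport-diffusion form goes back to \cite{CG2,CGSV}, and
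Proposition~\ref{P:slope} is a one-dimensional analogue of the quasilinearization formula
of~\cite{AN3}. Differences of smooth solutions are estimated in (local) $L^2$-norms by
Zlato\v{s}~\cite{Z}. Short and long scales are separated in the uniqueness proof
of~\cite{CGSV}, for Lipschitz solutions.

In~\cite{AN}, Theorem~\ref{T:main} is derived from a result in spaces defined by Fourier weights
$|\xi|^{3/2}\phi(|\xi|)$ with $\phi\to+\infty$. We do not study the propagation of these
norms. However, \eqref{lifespan} does show that the lifespan is uniform on bounded subsets of
these spaces, since $A_\lambda\to0$ uniformly on such sets.

\subsection{Strategy of the proof}
The simplification comes from three observations.

\subsubsection*{One function controls all the errors}
Let $u=\partial_xf$ and $v=\arcsinh u$. Then $B=\nm{\partial_xv}_{L^2}^2$ carries no weight, so
Hardy's inequality applies to $v$ directly. We test the equation for $u$ against $\D u$, which
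requires no commutation of a fractional derivative with the equation. Every error term is then
controlled by a function $G$, in which a finite difference of $v$ is multiplied by an
oscillation of $u$. This leads to
\[
\ddt A+B\lesssim\nm{G}_{L^2}^2\lesssim(A_\lambda+A_\lambda^4)B+\lambda^{-1}(1+A)^5 .
\]

\subsubsection*{The energy inequality controls the high frequencies}
The difference $A-A_\lambda$ is a bounded quadratic form on $L^2$, and $\partial_tf$ is bounded
in $L^2$. Hence the previous inequality also bounds the growth of $A_\lambda$, which
stays small for some time if it is small initially. This replaces the weighted norms.

\subsubsection*{Uniqueness holds in $L^2$}
The $L^2$ energy identity for the difference of two solutions involves an explicit kernel. This
kernel has the dissipative sign at all scales below a multiple of $1/Q$, and the larger scales
contribute at most $CQ$ to the growth rate. Since $Q$ is integrable in time for functions
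in $X^{3/2}(T)$, there is no need to improve the regularity of the solutions first.

\subsection{Plan of the paper}
Section~\ref{S:2} collects some inequalities for finite differences. Section~\ref{S:3} contains the basic
properties of $\N$, the approximate problems and the equation for the slope. The null-type
estimates are proved in Section~\ref{S:4}, and the two theorems in Section~\ref{S:5}.

\subsection{Notations}
\begin{enumerate}
\item Functions are real-valued, $(\cdot,\cdot)$ is the scalar product of $L^2(\R)$, and
$g_x=\partial_xg$. Unless otherwise indicated, each variable of integration runs over $\R$.
\item We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$.
\item We set $\delta_\alpha g(x)=g(x)-g(x-\alpha)$, so that $\Delta_\alpha g=\delta_\alpha g/\alpha$.
The operator $\D$ is the Fourier multiplier with symbol $|\xi|$.
\item Given $f$, we always write $u=f_x$ and $v=\arcsinh u$, and we often omit the argument of $A$, $A_\lambda$ and $B$.
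\item We set $\br{a}=\sqrt{1+a^2}$ and $F(a)=\br{a}^{-2}$. Since $\br{\cdot}$ is $1$-Lipschitz
and at least $1$,
\begin{equation}\label{ratio}
\Big|\frac{\br a}{\br b}-1\Big|\le|a-b|\qquad(a,b\in\R).
\end{equation}
\end{enumerate}

\section{Preliminaries}\label{S:2}

\subsection{Finite differences}
Plancherel's identity gives
\begin{equation}\label{gagliardo}
\iint|\Delta_\alpha g|^2\dd\alpha\dd x=2\pi\nm{g}_{\dot H^{1/2}}^2 .
\end{equation}
Since $\Delta_\alpha g(x)$ is the mean of $g_x$ between $x-\alpha$ and $x$, Hardy's inequality gives
\begin{equation}\label{hardy}
\sup_{x\in\R}\int|\Delta_\alpha g(x)|^2\dd\alpha\le4\nm{g_x}_{L^2}^2 .
\end{equation}

For $\eps\ge0$, let $\Lambda_\eps=\D e^{-\eps\D}$. For $g\in C_c^\infty(\R)$ we have
\begin{equation}\label{Lambda}
\Lambda_\eps g=\int k_\eps(\alpha)\,\delta_\alpha g\dd\alpha,\qquad
k_\eps(\alpha)=\frac1\pi\operatorname{Re}\frac1{(\alpha+i\eps)^2}.
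\end{equation}
For $\eps=0$ this is the usual principal value formula for $\D$. For $\eps>0$ it is the derivative
in $\eps$ of the Poisson formula
$g-e^{-\eps\D}g=\frac1\pi\int\frac{\eps}{\alpha^2+\eps^2}\,\delta_\alpha g\dd\alpha$.
The kernel $k_\eps$ is even, and
\begin{equation}\label{kernel}
|k_\eps(\alpha)|\le|\alpha|^{-2},\qquad|k_\eps'(\alpha)|\le|\alpha|^{-3}.
\end{equation}

\subsection{The dissipation}
\begin{lemma}\label{L:B}
For $f\in H^{3/2}(\R)$, the conditions $B(f)<+\infty$, $v\in H^1(\R)$ and $f\in H^2(\R)$ are
equivalent. When they hold, $B(f)=\nm{v_x}_{L^2}^2$. The map $f\mapsto v$ is continuous from
$H^2(\R)$ to $H^1(\R)$.
\end{lemma}
\begin{proof}
We have $v\in L^2$ because $|v|\le|u|$. If $B<+\infty$, then $u$ is locally absolutely continuous
and $v_x=u_x/\br u$, so $\nm{v_x}_{L^2}^2=B$. If $v\in H^1$, then $v$ is bounded, so $u=\sinh v\in H^1$.
If $f\in H^2$, then $B\le\nm{u_x}_{L^2}^2$. The continuity follows from the formula for $v_x$ and the
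embedding $H^1\subset L^\infty$.
\end{proof}

\subsection{Oscillation of the slope}
Introduce
\[
\omega_\alpha=|\delta_\alpha u|+|u-\Delta_\alpha f| .
\]

\begin{lemma}\label{L:osc}
Let $2\le p<+\infty$. For all $f\in H^{3/2}(\R)$ and all $\lambda\in(0,+\infty]$,
\[
\iint_{|\alpha|<\lambda}\omega_\alpha^p\,\frac{\dd\alpha\dd x}{\alpha^2}\le C_pA_\lambda^{p/2}.
\]
\end{lemma}
\begin{proof}
Since $u-\Delta_\alpha f=\int_0^1\delta_{s\alpha}u\dd s$, Jensen's inequality and the change of
variable $\beta=s\alpha$ show that it suffices to treat $|\delta_\alpha u|$ in place of
$\omega_\alpha$. The Sobolev embedding $\dot H^{1/2-1/p}\subset L^p$ gives
\[
\nm{\delta_\alpha u}_{L^p}^2\le C_p\int\min\{1,|\alpha\xi|\}^2\,|\xi|^{3-2/p}|\hat f(\xi)|^2\dd\xi .
\]
Take the norm of both sides in $L^{p/2}\big((-\lambda,\lambda);\alpha^{-2}\mathrm{d}\alpha\big)$ and apply
Minkowski's inequality. The result follows because $2(p-1)/p\ge1$ and
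\[
\Big(\int_{|\alpha|<\lambda}\min\{1,|\alpha\xi|\}^p\,\frac{\dd\alpha}{\alpha^2}\Big)^{2/p}
\lesssim|\xi|^{2/p}\min\{1,\lambda|\xi|\}^{2(p-1)/p}.\qedhere
\]
\end{proof}

The next lemma will serve for the difference of two solutions.

\begin{lemma}\label{L:mean}
For all $f\in H^2(\R)$, $x\in\R$ and $\alpha\ne0$,
\[
\frac{|u(x-\alpha)-\Delta_\alpha f(x)|}{\br{\Delta_\alpha f(x)}}\lesssim\big((1+A)B|\alpha|\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $I$ be the segment joining $y=x-\alpha$ to $x$. Denote by $u_J$ the mean of $u$ over a
segment $J$, so that $\Delta_\alpha f(x)=u_I$. Suppose that $y\in J$ and $B|J|\le1$. Then $u_J=u(z)$ for some
$z\in J$, and $|v(y)-v(z)|\le(B|J|)^{1/2}\le1$. Since $u=\sinh v$, $\br u=\cosh v$ and
$\cosh(s+h)\le3\cosh s$ for $|h|\le1$, we get
\[
|u(y)-u_J|\le3(B|J|)^{1/2}\br{u_J}.
\]
If $B|I|\le1$, we conclude by taking $J=I$. Otherwise, choose $J\subset I$ with $y\in J$ and $B|J|=1$.
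By Jensen's inequality and \eqref{gagliardo},
\[
|u_J-u_I|^2\le\frac{|I|}{|J|}\iint_{J\times I}\frac{|u(z)-u(z')|^2}{|z-z'|^2}\dd z\dd z'\le2\pi AB|I| .
\]
Hence $|u(y)-u_I|\le3\br{u_J}+|u_J-u_I|\le3\br{u_I}+4(2\pi AB|I|)^{1/2}$, which suffices
because $B|I|>1$.
\end{proof}

\section{Preliminaries about the Muskat equation}\label{S:3}

\subsection{About the nonlinearity}
Let $\rho=1-F$. This function is $1$-Lipschitz and vanishes at $0$. Since
$\frac1\pi\pv\int\Delta_\alpha u\dd\alpha=-\D f$, we have
\begin{equation}\label{split}
\N(f)=-\D f-\frac1\pi\int\Delta_\alpha u\;\rho(\Delta_\alpha f)\dd\alpha .
\end{equation}

\begin{proposition}\label{P:N}
$i)$ The map $\N\colon H^{3/2}(\R)\to L^2(\R)$ is Lipschitz on bounded sets, and
\begin{equation}\label{NL2}
\nm{\N(f)}_{L^2}\lesssim(1+A^{1/2})\nm{f_x}_{L^2}.
\end{equation}

$ii)$ If $(f_n)$ is bounded in $H^{3/2}(\R)$ and tends to $f$ in $L^2(\R)$, then $\N(f_n)$ tends to
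$\N(f)$ weakly in $L^2(\R)$.

$iii)$ For all $f,g\in C_c^\infty(\R)$,
\begin{equation}\label{weak}
(\N(f),g)=-\frac1\pi\lim_{r\to+\infty}\iint_{|\alpha|<r}\arctan(\Delta_\alpha f)\,
\partial_\alpha(\delta_\alpha g)\dd\alpha\dd x .
\end{equation}

$iv)$ For all $f\in H^{3/2}(\R)$, we have $(\N(f),f)\le0$.
\end{proposition}
\begin{proof}
$i)$ The Cauchy--Schwarz inequality in $\alpha$, \eqref{gagliardo} and \eqref{hardy} give
\[
\Big\lVert\int|\Delta_\alpha g|\,|\Delta_\alpha h|\dd\alpha\Big\rVert_{L^2}\lesssim\nm g_{\dot H^{1/2}}\nm{h_x}_{L^2}.
\]
Both claims follow from this bound, \eqref{split} and the properties of $\rho$.

$ii)$ The sequence converges to $f$ weakly in $H^{3/2}$ and strongly in $H^1$. Thus $\D f_n\to\D f$ in
$L^2$ and, by \eqref{gagliardo}, $\Delta_\alpha\partial_xf_n\to\Delta_\alpha u$ weakly in $L^2(\R^2)$. For
$\psi\in L^2(\R)$, \eqref{hardy} shows that
$\psi(x)\rho(\Delta_\alpha f_n)\to\psi(x)\rho(\Delta_\alpha f)$ strongly in $L^2(\R^2)$. So we may pass
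to the limit in \eqref{split} tested against $\psi$.

$iii)$ The integrand in \eqref{muskat} is $\partial_x\arctan(\Delta_\alpha f)$. Integrating by parts in $x$, we get
\eqref{weak} with $g_x(x)$ in place of $\partial_\alpha(\delta_\alpha g)=g_x(x-\alpha)$. The two
integrals are equal, because $\Delta_\alpha f(x)$ and $|\alpha|$ are symmetric functions of the points $x$ and $x-\alpha$.

$iv)$ By density, we may assume that $f\in C_c^\infty(\R)$. Let $\Psi(a)=a\arctan a-\log\br a$, so that
$\Psi'=\arctan$ and $0\le\Psi(a)\le a^2$. Since $\delta_\alpha f=\alpha\Delta_\alpha f$,
\[
\arctan(\Delta_\alpha f)\,\partial_\alpha(\delta_\alpha f)
=\log\br{\Delta_\alpha f}+\partial_\alpha\big(\alpha\Psi(\Delta_\alpha f)\big).
\]
The first term is nonnegative, and the second contributes $O(r^{-1}\nm f_{L^2}^2)$ to the integral in~\eqref{weak}.
\end{proof}

\subsection{Approximate Cauchy problems}
For $n\ge1$, let $P_n$ be the orthogonal projection of $L^2(\R)$ onto the functions with spectrum in $[-n,n]$.
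Given $f_0\in H^{3/2}(\R)$, consider the Friedrichs approximation
\begin{equation}\label{approx}
\partial_tf_n=P_n\N(f_n),\qquad f_n(0)=P_nf_0 .
\end{equation}
All the $H^s$-norms are equivalent on $P_nL^2$. By Proposition~\ref{P:N}, \eqref{approx} is therefore an
ordinary differential equation in $P_nL^2$, whose vector field is Lipschitz on bounded sets and along which the
$L^2$-norm does not increase. So it has a unique solution $f_n\in C^1([0,+\infty);P_nL^2)$, and
\begin{equation}\label{L2decay}
\nm{f_n(t)}_{L^2}\le\nm{f_0}_{L^2}\qquad(t\ge0).
\end{equation}

\subsection{The equation for the slope}

\begin{proposition}\label{P:slope}
Let $f\in C_c^\infty(\R)$ and $V=\frac1\pi\pv\int F(\Delta_\alpha f)\frac{\mathrm{d}\alpha}{\alpha}$.
Then $V$ is of class $C^1$, the functions $V$ and $V_x$ are bounded, and
\begin{equation}\label{slope}
\partial_x\N(f)=Vu_x-F(u)\D u+R_1,\qquad V_x=F'(u)\D u+R_2,
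\end{equation}
where
\begin{align*}
R_1&=\frac1\pi\int\big[F(u)-F(\Delta_\alpha f)+F'(\Delta_\alpha f)(u-\Delta_\alpha f)\big]\,
\delta_\alpha u\,\frac{\dd\alpha}{\alpha^2},\\
R_2&=\frac1\pi\int\big[F'(\Delta_\alpha f)-F'(u)\big]\,\delta_\alpha u\,\frac{\dd\alpha}{\alpha^2}.
\end{align*}
\end{proposition}
\begin{proof}
The function $F(\Delta_\alpha f)-F(\Delta_{-\alpha}f)$ and its derivative in $x$ are
$O(\min\{|\alpha|,|\alpha|^{-1}\})$, uniformly in $x$. This gives the regularity of $V$ and the formula
$V_x=\frac1\pi\pv\int F'(\Delta_\alpha f)\,\delta_\alpha u\,\alpha^{-2}\dd\alpha$. The second identity in
\eqref{slope} then follows from \eqref{Lambda} with $\eps=0$.

The integrand $K=F(\Delta_\alpha f)\Delta_\alpha u$ of \eqref{muskat} is smooth in $(x,\alpha)$. For $x$ in a
bounded set and $|\alpha|$ large, it is odd in $\alpha$ and of size $O(1/|\alpha|)$. So we may
differentiate under the integral sign and add $\pv\int\partial_\alpha K\dd\alpha=0$, to get
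$\partial_x\N(f)=\frac1\pi\pv\int(\partial_x+\partial_\alpha)K\dd\alpha$. Since
$(\partial_x+\partial_\alpha)\delta_\alpha g=g_x(x)$ for any $g$, we have
\[
(\partial_x+\partial_\alpha)K=\frac{F(\Delta_\alpha f)}{\alpha}\,u_x
-\big[F(\Delta_\alpha f)-F'(\Delta_\alpha f)(u-\Delta_\alpha f)\big]\frac{\delta_\alpha u}{\alpha^2}.
\]
Adding and subtracting $F(u)$ in the bracket gives the first identity.
\end{proof}

\section{The null-type structure}\label{S:4}

Throughout this section $f\in C_c^\infty(\R)$, so that $u$ and $v$ also belong to $C_c^\infty(\R)$. The
function which controls the error terms is
\[
G=\int|\delta_\alpha v|\,\omega_\alpha(1+\omega_\alpha)^3\,\frac{\dd\alpha}{\alpha^2}.
\]

\begin{proposition}\label{P:G}
For all $\lambda\in(0,+\infty)$,
\[
\nm G_{L^2}^2\lesssim(A_\lambda+A_\lambda^4)B+\lambda^{-1}(1+A)^5 .
\]
\end{proposition}
\begin{proof}
We apply the Cauchy--Schwarz inequality separately on $\{|\alpha|<\lambda\}$ and on $\{|\alpha|\ge\lambda\}$. On
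the first set we use $\int|\Delta_\alpha v|^2\dd\alpha\le4B$, which is \eqref{hardy}. On the second one
we use $|\delta_\alpha v|\le|\delta_\alpha u|\le\omega_\alpha$ and $\int_{|\alpha|\ge\lambda}\alpha^{-2}\dd\alpha=2/\lambda$. This gives
\[
G^2\lesssim B\int_{|\alpha|<\lambda}(\omega_\alpha^2+\omega_\alpha^8)\frac{\dd\alpha}{\alpha^2}
+\frac1\lambda\int(\omega_\alpha^4+\omega_\alpha^{10})\frac{\dd\alpha}{\alpha^2}.
\]
It remains to integrate in $x$ and apply Lemma~\ref{L:osc}.
\end{proof}

\subsection{Pointwise estimates}
Set $\Gamma=\int|\Delta_\alpha u|^2\dd\alpha$.

\begin{proposition}\label{P:point}
At every point of $\R$ and for every $\eps\ge0$,
\[
\Big|\frac{\Lambda_\eps u}{\br u}-\Lambda_\eps v\Big|\le G,\qquad
\frac{\Gamma}{\br u}\le G,\qquad
\br u\big(|R_1|+|R_2|\big)\lesssim G .
\]
\end{proposition}
\begin{proof}
By the mean value theorem, $\delta_\alpha u=\br a\,\delta_\alpha v$ for some $a$ between $u(x)$ and
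$u(x-\alpha)$. Hence \eqref{ratio} gives
\begin{equation}\label{chain}
\Big|\frac{\delta_\alpha u}{\br u}-\delta_\alpha v\Big|\le\omega_\alpha|\delta_\alpha v|,
\qquad\text{and so}\qquad
\frac{|\delta_\alpha u|}{\br u}\le(1+\omega_\alpha)|\delta_\alpha v| .
\end{equation}
The first of these bounds, with \eqref{Lambda} and \eqref{kernel}, proves the first estimate. The second one, with
$|\delta_\alpha u|\le\omega_\alpha$, proves the estimate for $\Gamma$.

Next, for $a$ between $u$ and $\Delta_\alpha f$, we have by \eqref{ratio}
\[
|F'(a)|+|F''(a)|\lesssim\br a^{-2}\le(1+\omega_\alpha)^2\br u^{-2}.
\]
So the brackets in the definitions of $R_1$ and $R_2$ are bounded by
$C\omega_\alpha(1+\omega_\alpha)^2\br u^{-2}$. The last estimate now follows from \eqref{chain}.
\end{proof}

\subsection{The transport term}

\begin{proposition}\label{P:transport}
For all $\eps>0$,
\[
|(Vu_x,\Lambda_\eps u)|\lesssim\int|V_x|\,\Gamma\dd x .
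\]
\end{proposition}
\begin{proof}
Set $w(x,y)=(u(x)-u(y))^2$. We use \eqref{Lambda}, integrate by parts in $x$, and symmetrize the term
containing the odd kernel $k_\eps'$:
\begin{align*}
(Vu_x,\Lambda_\eps u)&=\frac12\iint V(x)k_\eps(x-y)\,\partial_xw\dd x\dd y\\
&=-\frac12\iint\Big[V_x(x)k_\eps(x-y)+\frac{V(x)-V(y)}2\,k_\eps'(x-y)\Big]w\dd x\dd y .
\end{align*}
All these integrals converge absolutely. By \eqref{kernel}, the first term in the bracket contributes at
most $\int|V_x|\Gamma\dd x$. For the second term we may restrict to $x<y$, by symmetry. We write
$|V(x)-V(y)|\le\int_x^y|V_x(z)|\dd z$ and $w(x,y)\le2w(x,z)+2w(z,y)$. Its contribution is then at most
\[
\int|V_x(z)|\iint_{x<z<y}\frac{w(x,z)+w(z,y)}{(y-x)^3}\dd x\dd y\dd z=\frac12\int|V_x(z)|\,\Gamma(z)\dd z,
\]
where we integrated the term $w(x,z)$ first in $y$, and the term $w(z,y)$ first in $x$.
\end{proof}

\section{Proof of the main theorem}\label{S:5}

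\subsection{The main estimate}
We keep the parameter $\eps$ in the next statement because it will also give the continuity in time of the solution.

\begin{proposition}\label{P:main}
There is an absolute constant $C_0$ such that, for all $f\in H^2(\R)$ and all $\eps,\lambda\in(0,+\infty)$,
\begin{multline}\label{main}
\big|(\N(f),\D^2\Lambda_\eps f)+(\D v,\Lambda_\eps v)\big|\\
\le\Big(\frac14+C_0(A_\lambda+A_\lambda^4)\Big)B+\frac{C_0}{\lambda}(1+A)^5 .
\end{multline}
\end{proposition}
\begin{proof}
The operator $\D^2\Lambda_\eps$ is bounded on $L^2$. By Lemma~\ref{L:B} and Proposition~\ref{P:N}, both sides are thus
continuous functions of $f\in H^2$, and we may assume that $f\in C_c^\infty(\R)$. By \eqref{slope},
\begin{align*}
(\N(f),\D^2\Lambda_\eps f)&=(\partial_x\N(f),\Lambda_\eps u)\\
&=-\Big(\frac{\D u}{\br u},\frac{\Lambda_\eps u}{\br u}\Big)
+\Big(\br uR_1,\frac{\Lambda_\eps u}{\br u}\Big)+(Vu_x,\Lambda_\eps u).
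\end{align*}
Set $E=(B^{1/2}+\nm G_{L^2})\nm G_{L^2}$, and note that
$\nm{\Lambda_\eps v}_{L^2}\le\nm{\D v}_{L^2}=B^{1/2}$. By Proposition~\ref{P:point}, the first term on
the right is $-(\D v,\Lambda_\eps v)+O(E)$ and the second one is $O(E)$. Since $|F'|\le F$, the same
proposition and \eqref{slope} give $\br u|V_x|\lesssim\big|\D v\big|+G$. Hence, by
Proposition~\ref{P:transport},
\[
|(Vu_x,\Lambda_\eps u)|\lesssim\int\br u|V_x|\,\frac{\Gamma}{\br u}\dd x\lesssim E .
\]
So the left-hand side of \eqref{main} is at most $CE\le\frac14B+C'\nm G_{L^2}^2$, and
Proposition~\ref{P:G} completes the proof.
\end{proof}

We now fix $\eta\in(0,\frac12]$ such that $C_0\big(2\eta+(2\eta)^4\big)\le\frac14$. Letting $\eps\to0$ in \eqref{main},
we obtain
\begin{equation}\label{garding}
2(\N(f),\D^3f)+B\le\frac{2C_0}\lambda(1+A)^5\qquad\text{if }f\in H^3(\R)\text{ and }A_\lambda(f)\le2\eta .
\end{equation}

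\subsection{Uniform estimates}

\begin{proposition}\label{P:uniform}
There is an absolute constant $c>0$ such that, if $A_\lambda(f_0)\le\eta$ and $T_\lambda$ is given by
\eqref{lifespan}, then the solutions $f_n$ of \eqref{approx} satisfy \eqref{bounds} on $[0,T_\lambda]$.
Moreover, $\nm{f_n}_{H^{3/2}}$ and $\nm{\N(f_n)}_{L^2}$ are bounded on this interval, uniformly in $n$.
\end{proposition}
\begin{proof}
Set $Z=1+\lambda^{-3}\nm{f_0}_{L^2}^2$. We have $A(f)-A_\lambda(f)=(Lf,f)$, where $L$ is the Fourier multiplier with
symbol $(1-\lambda|\xi|)_+|\xi|^3\le\lambda^{-3}$. Consider a time at which $A_\lambda(f_n)\le2\eta\le1$.
Then \eqref{L2decay} and interpolation give
\[
A(f_n)\le Z,\qquad\nm{Lf_n}_{L^2}\le\lambda^{-3/2}Z^{1/2},\qquad
\nm{\partial_xf_n}_{L^2}^2\le\nm{f_n}_{L^2}^{2/3}A(f_n)^{2/3}\le\lambda Z .
\]
In particular $\nm{\N(f_n)}_{L^2}\lesssim\lambda^{1/2}Z$, by \eqref{NL2}. Since $P_nf_n=f_n$, it follows from
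\eqref{garding} that
\[
\ddt A_\lambda(f_n)=2(\N(f_n),\D^3f_n)-2(\N(f_n),Lf_n)\le-B(f_n)+\frac{C_1Z^5}{\lambda}
\]
for an absolute constant $C_1$. Take $c=\eta/(2C_1)$, and recall that $A_\lambda(P_nf_0)\le\eta$. If $t\le T_\lambda$ and
$A_\lambda(f_n)\le2\eta$ on $[0,t]$, we deduce that
\[
A_\lambda(f_n(t))+\int_0^tB(f_n(s))\dd s\le\tfrac32\eta .
\]
By continuity, $A_\lambda(f_n)$ cannot reach $2\eta$ on $[0,T_\lambda]$. So all the bounds above hold on this interval.
\end{proof}

\subsection{Contraction estimate}
Recall that $Q$ is defined by \eqref{Q}.

\begin{proposition}\label{P:contraction}
For all $f_1,f_2\in H^2(\R)$,
\[
\big(\N(f_1)-\N(f_2),f_1-f_2\big)\le CQ(f_1,f_2)\,\nm{f_1-f_2}_{L^2}^2,
\]
where $C$ is an absolute constant.
\end{proposition}
\begin{proof}
Introduce the smooth symmetric function
\[
m(a,b)=\frac{\arctan a-\arctan b}{a-b}=\int_0^1F\big(b+s(a-b)\big)\dd s\in(0,1].
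\]

\emph{Step 1: a bound for the derivatives of $m$.} We claim that
\begin{equation}\label{dm}
|\partial_am(a,b)|\le7\,\frac{m(a,b)}{\br a}.
\end{equation}
If $|a-b|\le\br a/2$, then $|F'(z)|\le2F(z)/\br z\le4F(z)/\br a$ for all $z$ between $a$ and $b$, and it suffices to
differentiate under the integral sign. If $|a-b|>\br a/2$, then the segment joining $a$ to $b$ contains an
interval of length $\br a/2$, adjacent to $a$, on which $F\ge\frac49F(a)$. Hence $|a-b|\,m\ge\frac29\br aF(a)$, and
\[
|\partial_am|=\frac{|F(a)-m|}{|a-b|}\le\frac92\,\frac m{\br a}+2\,\frac m{\br a}.
\]

\emph{Step 2: an identity.} By density, we may assume that $f_1,f_2\in C_c^\infty(\R)$, and that they
are not both zero, so that $Q=Q(f_1,f_2)>0$. Set $g=f_1-f_2$ and $M=m(\Delta_\alpha f_1,\Delta_\alpha f_2)$.
By \eqref{weak} and an integration by parts in $\alpha$,
\begin{align}
\big(\N(f_1)-\N(f_2),g\big)
&=-\frac1{2\pi}\lim_{r\to+\infty}\iint_{|\alpha|<r}\frac M\alpha\,\partial_\alpha\big((\delta_\alpha g)^2\big)\dd\alpha\dd x\notag\\
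&=\frac1{2\pi}\lim_{r\to+\infty}\iint_{|\alpha|<r}(\alpha\partial_\alpha M-M)\,(\Delta_\alpha g)^2\dd\alpha\dd x .\label{identity}
\end{align}
Here we used that $M(\delta_\alpha g)^2/\alpha$ is smooth across $\alpha=0$, and that the boundary terms at $\alpha=\pm r$ are
$O(r^{-1}\nm g_{L^2}^2)$.

\emph{Step 3: the sign of the kernel.} We have
$\alpha\partial_\alpha\Delta_\alpha f_j(x)=\partial_xf_j(x-\alpha)-\Delta_\alpha f_j(x)$. So \eqref{dm}, the
symmetry of $m$ and Lemma~\ref{L:mean} imply that
\[
|\alpha\partial_\alpha M|\le(q|\alpha|)^{1/2}M\qquad\text{with }q=C_2Q,
\]
for an absolute constant $C_2$. Thus $\alpha\partial_\alpha M-M$ is nonpositive for $|\alpha|\le1/q$, and is at most
$(q|\alpha|)^{1/2}$ elsewhere. Since $\nm{\delta_\alpha g}_{L^2}\le2\nm g_{L^2}$, the quantity \eqref{identity} is at most
\[
\frac2\pi\nm g_{L^2}^2\int_{|\alpha|>1/q}\frac{q^{1/2}}{|\alpha|^{3/2}}\dd\alpha=\frac8\pi\,q\,\nm g_{L^2}^2 .\qedhere
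\]
\end{proof}

\subsection{Continuity in time}

\begin{proposition}\label{P:continuity}
Let $T<+\infty$ and let $f\colon[0,T]\to H^{3/2}(\R)$ be bounded. Assume that $f$ is Lipschitz with values in $L^2(\R)$, that
$\partial_tf=\N(f)$ for almost every $t$, and that $\int_0^TB(f(t))\dd t<+\infty$. Then $f\in X^{3/2}(T)$.
\end{proposition}
\begin{proof}
For $\eps>0$, the function $E_\eps(t)=(f(t),\D^2\Lambda_\eps f(t))$ is Lipschitz, with derivative
$2(\N(f),\D^2\Lambda_\eps f)$. For almost every $t$ we have $f(t)\in H^2$, by Lemma~\ref{L:B}. So
\eqref{main} with $\lambda=1$, together with $|(\D v,\Lambda_\eps v)|\le B$, gives $|E_\eps'|\le K(1+B(f))$, where $K$ depends only on
$\sup_tA(f(t))$. Integrating and letting $\eps\to0$, we find that
\[
|A(f(t_2))-A(f(t_1))|\le K\int_{t_1}^{t_2}\big(1+B(f(t))\big)\dd t\qquad(0\le t_1\le t_2\le T).
\]
Hence the Hilbert norm $(\nm{f(t)}_{L^2}^2+A(f(t)))^{1/2}$ is continuous in $t$. On the other hand, $f$ is weakly
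continuous in $H^{3/2}$, being bounded in $H^{3/2}$ and continuous in $L^2$. It is therefore strongly continuous.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{T:quant}]
\emph{Stability.} By Proposition~\ref{P:N}, a solution in $X^{3/2}(T)$ is of class $C^1$ with values in $L^2$. By
Lemma~\ref{L:B}, it belongs to $H^2$ at almost every time. Moreover $Q(f_1,f_2)$ is integrable on bounded time intervals. So
statement $ii)$ follows from Proposition~\ref{P:contraction} and Gronwall's lemma.

\emph{Existence.} We work on $[0,T_\lambda]$, and denote by $K$ constants which depend only on $f_0$ and $\lambda$. Let $1\le n\le k$
and $g=f_n-f_k$, where $f_n$ and $f_k$ are given by \eqref{approx}. Since $P_kg=g$ and $P_ng=g+(1-P_n)f_k$,
Propositions~\ref{P:uniform} and~\ref{P:contraction} give
\begin{align*}
\frac12\ddt\nm g_{L^2}^2&=\big(\N(f_n)-\N(f_k),g\big)+\big(\N(f_n),(1-P_n)f_k\big)\\
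&\le K\big(B(f_n)+B(f_k)\big)\nm g_{L^2}^2+Kn^{-3/2}.
\end{align*}
The time integral of $B(f_n)+B(f_k)$ is at most $4\eta$, and $\nm{g(0)}_{L^2}\le Kn^{-3/2}$. By Gronwall's lemma, $(f_n)$ is a Cauchy
sequence in $C^0([0,T_\lambda];L^2)$. Its limit $f$ is bounded in $H^{3/2}$.

For each $t$, the convergence $f_n(t)\to f(t)$ is weak in $H^{3/2}$ and strong in $H^1$. In particular
$\arcsinh\partial_xf_n(t)\to\arcsinh\partial_xf(t)$ in $L^2$. By weak lower semicontinuity and Lemma~\ref{L:B},
\[
A_\lambda(f(t))\le\liminf_{n\to+\infty}A_\lambda(f_n(t)),\qquad B(f(t))\le\liminf_{n\to+\infty}B(f_n(t)).
\]
So $f$ satisfies \eqref{bounds}, by Fatou's lemma. By Proposition~\ref{P:N}~$ii)$ and dominated convergence, we may
pass to the weak limit in the integrated form of \eqref{approx}. This gives
\[
f(t)=f_0+\int_0^t\N(f(s))\dd s,
\]
where the integrand is bounded and weakly continuous in $L^2$, hence Bochner integrable.
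Proposition~\ref{P:continuity} now shows that $f\in X^{3/2}(T_\lambda)$, which proves statement~$i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In both statements, uniqueness follows from Theorem~\ref{T:quant}~$ii)$. For any $f_0\in H^{3/2}(\R)$, dominated
convergence shows that $A_\lambda(f_0)\le\eta$ for $\lambda$ small enough. Theorem~\ref{T:quant}~$i)$ then
provides a solution in $X^{3/2}(T_\lambda)$, which proves $i)$.

Set $\eps_0=\sqrt\eta$. If $\nm{f_0}_{\dot H^{3/2}}\le\eps_0$, then $A_\lambda(f_0)\le\eta$ for every $\lambda$, and
$T_\lambda\to+\infty$ as $\lambda\to+\infty$. By uniqueness, the corresponding solutions are restrictions of a single solution
$f\in C^0([0,+\infty);H^{3/2}(\R))$. Letting $\lambda\to+\infty$ in \eqref{bounds}, we obtain
\[
\nm{f(t)}_{L^2}\le\nm{f_0}_{L^2},\qquad\nm{f(t)}_{\dot H^{3/2}}^2+\int_0^tB(f(s))\dd s\le2\eta\qquad(t\ge0).
\]
Thus $f\in X^{3/2}(+\infty)$, which proves $ii)$.
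\end{proof}

\end{document}
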